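\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\id}{{\rm id}}
\newcommand{\opp}{{\rm opp}}
\newcommand{\Map}{{\sf Map}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\EXT}{\underline{\sf Ext}}
\newcommand{\Tor}{{\sf Tor}}
\newcommand{\supp}{{\sf supp}}
\newcommand{\init}{{\sf in}}
\DeclareMathOperator{\injdim}{\sf injdim}
\DeclareMathOperator{\gldim}{\sf gldim}
\DeclareMathOperator{\lcd}{lcd}

\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{subdefinition}[subtheorem]{Definition}
\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subremark}[subtheorem]{Remark}

\begin{document}

\title{\bf A common injective resolution for Zhang twists.}
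\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigal and Zadunaisky proved that a noetherian connected multigraded algebra and its Zhang
twists have the same homological regularity properties. We give a shorter proof. The
algebra and its twist lie in one ring which is free over both, and a single injective
resolution over this ring resolves both of them. We then recover the dense torus, the
regularity properties and the normality criterion for quantum affine toric varieties.

\tableofcontents
\end{abstract}

\section*{Introduction.}

Let $\k$ be a field and $S$ an affine semigroup. A $2$-cocycle $\alpha$ on $S$ deforms the
semigroup algebra $\k[S]$ into an algebra $\k^\alpha[S]$, with the same basis of monomials
and with product $X^sX^t=\alpha(s,t)X^{s+t}$. These algebras, studied by Ingalls [Ing] and
by Rigal and Zadunaisky [RZ1], play the role of coordinate rings of \emph{quantum affine
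toric varieties}. Quantum Schubert varieties degenerate to them and inherit good
homological properties from them, see [RZ2].

The main theorem of [RZ1] is the source of these properties. Let $A$ be a noetherian
connected $\Z^{r+1}$-graded algebra and let $B$ be a Zhang twist of $A$. The theorem says
that $B$ is AS-Cohen-Macaulay, AS-Gorenstein or AS-regular exactly when $A$ is [RZ1;
Theorem 2.1.9]. The same holds for the existence of a balanced dualizing complex [RZ1;
Proposition 2.2.7]. For the Gorenstein and regular properties of singly graded algebras,
the result goes back to Zhang [Z; section 5].

The original proof starts from Zhang's isomorphism between the categories of multigraded
modules, and uses his comparison of left and right twisting systems to change sides. Three
change of grading functors, studied further in [SZ], carry the information to
$\Z$-graded modules. The argument also relies on several comparisons of universal
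$\partial$-functors, the Ischebeck spectral sequence, and results of Levasseur and Zaks on
injective dimension. \\

The proof given here needs none of these. Let $R$ be the graded ring whose component of
degree $g$ consists of \emph{all} functions from $\Z^{r+1}$ to $A_g$. It contains $A$ as
the constant functions, and the axiom of a twisting system says that it also contains $B$.
It is free over both subalgebras, and it has a left ideal $E$ which restricts to the
regular module of each:
\[
\xymatrix{
 & R & & & E \ar@{|->}[dl] \ar@{|->}[dr] & \\
A \ar[ur] & & B \ar[ul] & {}_AA & & {}_BB.
}
\]
An injective resolution of $E$ over $R$ is therefore an injective resolution of $A$ and
of $B$ at once. Its socle and its torsion are the same over both algebras. This identifies
all the cohomology groups in the regularity conditions, and an averaging formula identifies
the injective dimensions. The argument reads the same for the multigrading and for the
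total degree, so we never pass from one to the other.

Several ideas come from earlier work. The ring $R$ is a version, for an infinite group, of
the smash product of Cohen and Montgomery [CM]; compare [Q]. Its finitely supported
functions form the $G$-algebra of $A$, which Sierra [Si] proved to be invariant under
twisting, and Proposition \ref{linked} is a unital form of her result. The $G$-algebra
contains neither $A$ nor $B$, which is why we allow all functions. Transfer through a
common faithfully flat overring was used by Davies [D] for cocycle twists by finite abelian
groups. The averaging formula is that of Maschke and Higman [Hig]. What we add is the use
of $R$ as a common overring for an arbitrary twisting system, and the resulting proof. \\

There are three sections. Section \ref{s-prelim} constructs $R$. Section \ref{s-reg} proves
the main result, Theorem \ref{main}, and its counterpart for dualizing complexes. The
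latter is the only place where deeper results are quoted, namely Van den Bergh's existence
criterion and a characterization of property $\chi$ by Artin and Zhang. Neither involves
twisting, and both are also used in [RZ1]. Section \ref{s-toric} returns to $\k^\alpha[S]$.
It includes a direct proof that this algebra is a maximal order exactly when $S$ is normal,
with no use of cones, facets or Ore extensions of maximal orders.

\paragraph{Conventions and notation.} We fix $r\in\N$, set $G=\Z^{r+1}$, and write $|g|$
for the sum of the coordinates of $g\in G$. The letter $\Lambda$ stands for either $G$ or
$\Z$, and $G$-graded objects are $\Z$-graded through $g\mapsto|g|$. Modules are left
modules, noetherian means noetherian on both sides, and tensor products are over $\k$
unless otherwise indicated.

\section{Preliminaries on twistings and smash products.}\label{s-prelim}

\subsection{Graded modules.}

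Let $A$ be a $G$-graded algebra and put $A_{\geq n}=\bigoplus_{|g|\geq n}A_g$. The symbols
$\Hom_A$, $\Ext^i_A$, $\injdim_A$ and $\gldim A$ refer to the category of $\Lambda$-graded
$A$-modules with maps of degree zero. We write $N[l]$ for the shift of $N$ by
$l\in\Lambda$, and $\EXT^i_A(M,N)=\bigoplus_{l\in\Lambda}\Ext^i_A(M,N[l])$.

We call $A$ \emph{connected} if it is supported in $\N^{r+1}$, $A_0=\k$, and each $A_g$ is
finite dimensional. The last condition is automatic if $A$ is noetherian. For connected $A$
we set $\m=A_{\geq1}$ and regard $\k=A/\m$ as a module.

If $A$ is noetherian and connected then it is finitely generated, so the ideals $\m^n$ and
$A_{\geq n}$ are cofinal. The local cohomology functors $H^i_\m$, which are the derived
functors of $\m$-torsion, are thus the derived functors of
$M\mapsto\{x\in M\mid A_{\geq n}x=0\text{ for }n\gg0\}$, and
\begin{equation}\label{colim}
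H^i_\m(M)=\varinjlim_n\EXT^i_A(A/A_{\geq n},M).
\end{equation}
We recall one more standard fact.

\begin{sublemma}\label{gldim} --
If $A$ is connected, then $\gldim A=\sup\{i\mid\EXT^i_A(\k,\k)\neq0\}$.
\end{sublemma}

\begin{proof}
Call the supremum $d$; clearly $d\leq\gldim A$. A finitely generated graded module $M$ has
a minimal free resolution with terms $A\otimes\Tor^A_i(\k,M)$. Taking $M=\k$ gives
$\Tor^A_i(\k,\k)=0$ for $i>d$, so the right module $\k$ has projective dimension at most
$d$. Hence $\Tor^A_i(\k,M)=0$ for $i>d$, and every such $M$ has projective dimension at
most $d$. The graded Baer criterion gives $\gldim A\leq d$.
\end{proof}

\subsection{Zhang twists.}

\begin{subdefinition} ([Z]) --
A \emph{normalized left twisting system} on a connected algebra $A$ is a family
$\tau=(\tau_h)_{h\in G}$ of degree preserving linear automorphisms of $A$ such that
$\tau_0(1)=1$ and
\begin{equation}\label{twist}
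\tau_h(\tau_{g'}(a)\,a')=\tau_{h+g'}(a)\,\tau_h(a')
\qquad(h,g'\in G,\ a\in A,\ a'\in A_{g'}).
\end{equation}
The \emph{twist} ${}^\tau\!A$ is the graded space $A$ with the product
$a\circ a'=\tau_{g'}(a)a'$ for $a'\in A_{g'}$.
\end{subdefinition}

This product is associative by (\ref{twist}). Taking $a=a'=1$ shows that the nonzero
scalar $\tau_h(1)$ is idempotent, so $\tau_h(1)=1$. Taking only $a'=1$ then gives
$\tau_0=\id$. Thus ${}^\tau\!A$ is a connected algebra with unit $1$.

\subsection{The smash product.}\label{ss-smash}

For a connected algebra $A$, define a $G$-graded algebra $\widehat A$ by
\[
\widehat A_g=\Map(G,A_g),\qquad
(xy)(h)=x(h+g')\,y(h)\quad\text{for }x\in\widehat A_g,\ y\in\widehat A_{g'}.
\]
It is associative: if $z$ has degree $g''$, both bracketings of $xyz$ take the value
$x(h+g'+g'')\,y(h+g'')\,z(h)$ at $h$. We identify $A$ with the subalgebra of constant
functions. The component of degree zero is the commutative algebra $K=\Map(G,\k)$, which
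does not depend on $A$. Let $e_h\in K$ be the characteristic function of $\{h\}$.

\begin{sublemma}\label{smash} --
Let $A$ be a connected algebra.
\begin{enumerate}
\item The multiplication maps $A\otimes K\to\widehat A$ and $K\otimes A\to\widehat A$ are
bijective. In particular $\widehat A$ is a graded free $A$-module on each side, and
$\widehat A_{\geq n}=KA_{\geq n}$.
\item For $\lambda\in K$ and $a\in A_g$ we have $\lambda e_h=\lambda(h)e_h$ and
$e_ha=ae_{h-g}$.
\item The action of $A$ on a $G$-graded module $M$ extends to $\widehat A$, by
$xm=x(h)m$ for $m\in M_h$. For $M=A$, the map $a\mapsto ae_0$ is an isomorphism of graded
$\widehat A$-modules $A\to\widehat Ae_0$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For $a\in A_g$ we have $(a\lambda)(h)=\lambda(h)a$ and $(\lambda a)(h)=\lambda(h+g)a$.
This gives item 2, and also item 1 because $A_g$ is finite dimensional. If
$y\in\widehat A_{g'}$ and $m\in M_h$, then $x(ym)=x(h+g')y(h)m=(xy)m$, so item 3 defines an
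action. Finally, $\widehat Ae_0$ consists of the functions that vanish away from $0$, and
for $a\in A_h$ the value of $xae_0$ at $0$ is $x(h)a$.
\end{proof}

Let us say that connected algebras $A$ and $B$ are \emph{linked} if there is an isomorphism
of $G$-graded algebras $\widehat B\to\widehat A$ which is the identity on $K$. This
relation is symmetric. The next statement is all that we need to know about twists.

\begin{subproposition}\label{linked} --
Let $A$ and $B$ be connected algebras.
\begin{enumerate}
\item If $B={}^\tau\!A$ for a normalized left twisting system $\tau$, then $A$ and $B$ are
linked.
\item If $A$ and $B$ are linked, so are $A^\opp$ and $B^\opp$.
\end{enumerate}
\end{subproposition}

\begin{proof}
Define $\Phi:\widehat B\to\widehat A$ by $\Phi(x)(h)=\tau_h(x(h))$. This is a graded linear
bijection which fixes $K$. For $y$ of degree $g'$, equation (\ref{twist}) gives
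\[
\Phi(xy)(h)=\tau_h\big(x(h+g')\circ y(h)\big)
=\tau_{h+g'}\big(x(h+g')\big)\,\tau_h\big(y(h)\big)=\big(\Phi(x)\Phi(y)\big)(h),
\]
which proves item 1.

For item 2, define a graded bijection $\sigma_A:\widehat A\to\widehat{A^\opp}$ by
$\sigma_A(x)(h)=x(-h-g)$ for $x$ of degree $g$. It reverses products, since $\sigma_A(xy)$
and $\sigma_A(y)\sigma_A(x)$ both take the value $x(-h-g)\,y(-h-g-g')$ at $h$, the product
being that of $A$. As $\sigma_A$ and $\sigma_B$ agree on $K$, if $\Phi$ links $A$ and $B$
then $\sigma_A\Phi\sigma_B^{-1}$ links their opposites.
\end{proof}

When $A$ and $B$ are linked we identify their smash products and write
\[
R=\widehat A=\widehat B,\qquad E=Re_0,\qquad\overline E=E/R_{\geq1}e_0 .
\]
Lemma \ref{smash} applies to both subalgebras $A$ and $B$ of $R$, with the same $K$ and the
same $e_h$. In particular, \emph{over either algebra, $E$ is the regular module and
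$\overline E$ is the trivial module $\k$}. Also, $\lambda\in K$ acts on $E_h$ as the scalar
$\lambda(h)$, so $e_h$ acts on $E$ as the projection onto $E_h$.

For twists the following lemma is due to Zhang [Z; Proposition 5.1].

\begin{sublemma}\label{noeth} --
If $A$ is noetherian and $B$ is linked to $A$, then $B$ is noetherian.
\end{sublemma}

\begin{proof}
A subspace of $E$ is stable under $K$ exactly when it is $G$-graded. So the $R$-submodules
of $E$ correspond to the $G$-graded left ideals of $A$, and likewise to those of $B$.
Hence $B$ has the ascending chain condition on $G$-graded left ideals.

Order $\N^{r+1}$ lexicographically; this is a well-ordering. For a left ideal $J$ of $B$,
the top homogeneous components of its elements span a graded left ideal $\init(J)$. If
$J\subsetneq J'$, an element of $J'\setminus J$ of least top degree has its top component
outside $\init(J)$, so $\init(J)\subsetneq\init(J')$. Thus $B$ is left noetherian. The same
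argument applies to the opposite algebras by Proposition \ref{linked}.
\end{proof}

\section{Regularity of Zhang twists.}\label{s-reg}

In this section $A$ and $B$ are linked noetherian connected algebras, with augmentation
ideals $\m$ and $\n$, and $R,E,\overline E$ are as above. The first subsection treats the
three Artin-Schelter conditions and the second treats dualizing complexes.

\subsection{The Artin-Schelter conditions.}

We use the definitions of [RZ1; Definition 2.1.1]. For $\Lambda=G$ they are the multigraded
conditions, and for $\Lambda=\Z$ they are the usual ones for the total degree.

\begin{subdefinition}\label{AS} --
The algebra $A$ is
\begin{enumerate}
\item \emph{AS-Cohen-Macaulay} if, for some $d\in\N$, both $H^i_\m(A)$ and
$H^i_{\m^\opp}(A^\opp)$ vanish for $i\neq d$;
\item \emph{AS-Gorenstein} if there are $d\in\N$ and $\ell\in\Lambda$ such that, for $C=A$
and for $C=A^\opp$, we have $\injdim_CC=d$, $\EXT^d_C(\k,C)\cong\k[\ell]$, and
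$\EXT^i_C(\k,C)=0$ for $i\neq d$;
\item \emph{AS-regular} if it is AS-Gorenstein and $\gldim A=\gldim A^\opp<\infty$.
\end{enumerate}
\end{subdefinition}

In item 2 it does not matter whether the isomorphism is one of graded right modules or of
graded vector spaces, because the augmentation ideal kills any one dimensional graded
module.

\begin{sublemma}\label{common} --
An injective resolution of a $\Lambda$-graded $R$-module $X$ is also an injective
resolution over $A$ and over $B$. For all $i$ there are isomorphisms of $\Lambda$-graded
vector spaces
\[
\EXT^i_A(\k,X)\cong\EXT^i_B(\k,X),\qquad H^i_\m(X)\cong H^i_\n(X).
\]
\end{sublemma}

\begin{proof}
Restriction from $R$ to $A$ preserves injectives, because its left adjoint $R\otimes_A-$
is exact by Lemma \ref{smash}. The same goes for $B$. Let $I^\bullet$ be an injective
resolution of $X$ over $R$. Since $KA_{\geq n}=R_{\geq n}=KB_{\geq n}$, the ideals
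$A_{\geq n}$ and $B_{\geq n}$ annihilate the same subcomplex $I^\bullet_n$ of $I^\bullet$.
The complex $I_1^\bullet$ computes both sides of the first isomorphism, and
$\bigcup_nI_n^\bullet$ computes both sides of the second.
\end{proof}

\begin{sublemma}\label{average} --
We have $\injdim_AA=\injdim_RE=\injdim_BB$.
\end{sublemma}

\begin{proof}
By symmetry it is enough to treat $A$. Lemma \ref{common} gives
$\injdim_AE\leq\injdim_RE$. For the reverse inequality, let $P$ be a $\Lambda$-graded
$R$-module, and for $f\in\Hom_A(P,E)$ set
\[
\widetilde f(x)=\sum_{h\in G}e_h\,f(e_hx).
\]
If $x$ is homogeneous, all the $f(e_hx)$ lie in one $\Lambda$-homogeneous component of $E$.
That component is a sum of finitely many $E_h$, so the sum is finite. The map
$\widetilde f$ is $K$-linear because $\lambda e_h=e_h\lambda=\lambda(h)e_h$. It is
$A$-linear because, for $a\in A_g$,
\[
\widetilde f(ax)=\sum_he_h\,a\,f(e_{h-g}x)=a\sum_he_{h-g}\,f(e_{h-g}x)=a\widetilde f(x).
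\]
So $\widetilde f$ is $R$-linear. If $f$ was already $R$-linear, then
$\widetilde f(x)=\sum_he_hf(x)=f(x)$. Thus $f\mapsto\widetilde f$ is a retraction of
$\Hom_A(P,E)$ onto $\Hom_R(P,E)$, and it is natural for $R$-linear maps in $P$.

Apply this to the terms of a graded free resolution of an $R$-module $X$, which is also a
graded free resolution over $A$. It follows that $\Ext^i_R(X,E)$ is a direct summand of
$\Ext^i_A(X,E)$ for all $i$ and $X$. Hence $\injdim_RE\leq\injdim_AE$.
\end{proof}

The main theorem follows.

\begin{subtheorem}\label{main} --
Let $A$ be a noetherian connected $\Z^{r+1}$-graded algebra and $\tau$ a normalized left
twisting system on $A$. Then ${}^\tau\!A$ is noetherian and connected. Both for
$\Lambda=\Z^{r+1}$ and for $\Lambda=\Z$:
\begin{enumerate}
\item ${}^\tau\!A$ is AS-Cohen-Macaulay if and only if $A$ is;
\item ${}^\tau\!A$ is AS-Gorenstein if and only if $A$ is;
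\item ${}^\tau\!A$ is AS-regular if and only if $A$ is.
\end{enumerate}
\end{subtheorem}

\begin{proof}
The algebra $B={}^\tau\!A$ is linked to $A$ by Proposition \ref{linked}, and noetherian by
Lemma \ref{noeth}. Lemma \ref{common} for $X=E$ gives graded isomorphisms
\[
H^i_\m(A)\cong H^i_\n(B),\qquad\EXT^i_A(\k,A)\cong\EXT^i_B(\k,B).
\]
For $X=\overline E$ it gives $\EXT^i_A(\k,\k)\cong\EXT^i_B(\k,\k)$, so $\gldim A=\gldim B$
by Lemma \ref{gldim}. Lemma \ref{average} gives $\injdim_AA=\injdim_BB$. Since $A^\opp$ and
$B^\opp$ are linked, the same conclusions hold for them. These are all the invariants that
occur in Definition \ref{AS}.
\end{proof}

\begin{subremark} -- \rm
The proof shows that the dimension $d$ and the shift $\ell$ are preserved, and that the
one-sided versions of the three conditions are preserved as well. It is shown separately in
[RZ1; Theorem 2.1.6] that the two choices of $\Lambda$ define the same classes of algebras.
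We neither use nor reprove that fact.
\end{subremark}

\subsection{Balanced dualizing complexes.}

Here $\Lambda=\Z$. Write $\lcd A$ for the supremum of the $i$ such that the functor
$H^i_\m$ is nonzero on $\Z$-graded modules. A $\Z$-graded space is \emph{right bounded} if
it vanishes in all large degrees. The algebra $A$ has \emph{property $\chi$} if
$\EXT^i_A(\k,M)$ is right bounded for all $i$ and all finitely generated $\Z$-graded $M$.
Balanced dualizing complexes are defined in [Y], and enter our argument only through the
second of the following results.

\begin{subtheorem}\label{quoted} --
Let $C$ be a noetherian connected $\N$-graded algebra.
\begin{enumerate}
\item {\rm [AZ; Corollary 3.6, Proposition 3.11]} $C$ has property $\chi$ if and only if
all local cohomology modules of all finitely generated graded $C$-modules are right bounded.
\item {\rm [VdB; Theorem 6.3]} $C$ has a balanced dualizing complex if and only if $\lcd C$
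and $\lcd C^\opp$ are finite and both $C$ and $C^\opp$ have property $\chi$.
\end{enumerate}
\end{subtheorem}

\begin{subproposition}\label{bdc} --
Let $A$ and $B$ be linked noetherian connected algebras, for instance $B={}^\tau\!A$.
\begin{enumerate}
\item $\lcd A=\lcd B$.
\item If this number is finite, $A$ has property $\chi$ if and only if $B$ does.
\item $A$ has a balanced dualizing complex if and only if $B$ does.
\end{enumerate}
\end{subproposition}

\begin{proof}
Suppose $H^i_\n$ vanishes identically. Let $M$ be a $\Z$-graded $A$-module and let
$\xi\in H^i_\m(M)$ be homogeneous; after shifting $M$, it has degree zero. By
(\ref{colim}), $\xi$ is represented by a cocycle $f:F_i\to M$, where $F_\bullet$ is a free
resolution of some $A/A_{\geq n}$. We may take this resolution to be $G$-graded. Then $f$
factors through the $G$-graded module $N={\rm coker}(F_{i+1}\to F_i)$. The projection
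$F_i\to N$ is itself a cocycle, so $\xi$ lies in the image of $H^i_\m(N)$. But $N$ is an
$R$-module by Lemma \ref{smash}, and Lemma \ref{common} gives
$H^i_\m(N)\cong H^i_\n(N)=0$. Thus $H^i_\m$ vanishes identically, and item 1 follows by
symmetry.

For item 2, suppose $B$ has property $\chi$. Then every $H^i_\m(A)\cong H^i_\n(B)$ is right
bounded. We use the standard descending induction on $i$ to show that $H^i_\m(M)$ is right
bounded for all finitely generated graded $M$. This is clear for $i>\lcd A$. In general,
choose an exact sequence $0\to M'\to F\to M\to0$ with $F$ graded free of finite rank. Then
$M'$ is finitely generated, and the outer terms of the exact sequence
\[
H^i_\m(F)\longrightarrow H^i_\m(M)\longrightarrow H^{i+1}_\m(M')
\]
are right bounded. So $A$ has property $\chi$ by Theorem \ref{quoted}, and the converse is
symmetric.

Items 1 and 2 also hold for the opposite algebras, so item 3 follows from Theorem
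\ref{quoted}.
\end{proof}

\section{Quantum affine toric varieties.}\label{s-toric}

Let $S$ be an affine semigroup, that is, a finitely generated submonoid of a lattice, and
let $L\cong\Z^n$ be the group it generates. We order $L$ lexicographically. Fix a
normalized $2$-cocycle $\alpha:S\times S\to\k^*$, so that $\alpha(0,0)=1$ and
\[
\alpha(s,t)\,\alpha(s+t,u)=\alpha(t,u)\,\alpha(s,t+u),
\]
and put $B=\k^\alpha[S]$. The first subsection applies Section \ref{s-reg} to $B$. The
second is independent of Section \ref{s-reg} and deals with normality.

\subsection{The dense torus and regularity.}

The first statement is [RZ1; Lemma 3.2.3 and Proposition 3.2.5]. Its proof is essentially
the original one, and we include it for completeness.

\begin{subproposition}\label{torus} --
The algebra $B$ is a noetherian domain, and its localization $T$ at the monomials is a
quantum torus in $n$ variables. Moreover $T=\k^\beta[L]$ for a $2$-cocycle $\beta$ on $L$
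which extends $\alpha$.
\end{subproposition}

\begin{proof}
Comparing leading terms shows that $B$ is a domain. The monomials commute up to nonzero
scalars. Hence $B$ is a quotient of a quantum affine space, so it is noetherian, and the
elements $cX^s$ with $c\in\k^*$ form an Ore set.

The localization $T$ is $L$-graded, and its nonzero homogeneous elements are the units
$cX^s(X^t)^{-1}$. Every degree occurs and $T_0=\k$, so each $T_g$ has dimension one. Choose
nonzero homogeneous elements $Y_1,\dots,Y_n$ whose degrees form a basis of $L$. Then
$Y_iY_j=q_{ij}Y_jY_i$ for some $q_{ij}\in\k^*$, and the ordered Laurent monomials in the
$Y_i$ form a basis of $T$. So $T$ is a quantum torus. Finally, choose a nonzero
$X^g\in T_g$ for each $g\in L\setminus S$, and define $\beta$ by
$X^gX^h=\beta(g,h)X^{g+h}$ for $g,h\in L$. It is a cocycle because $T$ is associative.
\end{proof}

We can now recover [RZ1; Theorems 3.2.7 and 3.2.9].

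\begin{subtheorem} --
Suppose $S\subseteq\N^{r+1}$. Then $\k^\alpha[S]$ is a Zhang twist of $\k[S]$. It is
AS-Cohen-Macaulay, AS-Gorenstein or AS-regular if and only if $\k[S]$ has the same
property, and it always has a balanced dualizing complex.
\end{subtheorem}

\begin{proof}
Choose coset representatives for $G/L$, including $0$, and let $\pi(h)\in L$ be $h$ minus
its representative. Then $\pi(0)=0$ and $\pi(h+t)=\pi(h)+t$ for $t\in L$. Define linear
automorphisms of $\k[S]$ by $\tau_h(X^s)=\beta(s,\pi(h))X^s$. For $a=X^s$ and $a'=X^t$,
equation (\ref{twist}) reads
\[
\beta(s,t)\,\beta(s+t,\pi(h))=\beta(s,t+\pi(h))\,\beta(t,\pi(h)),
\]
which is the cocycle identity. So $\tau$ is a normalized left twisting system, and
$X^s\circ X^t=\alpha(s,t)X^{s+t}$. Theorem \ref{main} now applies.

The commutative algebra $\k[S]$ has finite $\lcd$, since its local cohomology is computed
by a finite \v Cech complex. It has property $\chi$, since for finitely generated $M$ the
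modules $\EXT^i_{\k[S]}(\k,M)$ are finitely generated and killed by $\m$. The last
assertion follows from Theorem \ref{quoted} and Proposition \ref{bdc}.
\end{proof}

\subsection{Maximal orders.}

Let $S$ again be any affine semigroup. It is \emph{normal} if every $g\in L$ with a
positive multiple in $S$ lies in $S$. Let $Q$ be the division ring of fractions of $B$. The
ring $B$ is a \emph{maximal order} if it equals every subring $C$ of $Q$ which contains $B$
and satisfies $aCb\subseteq B$ for some nonzero $a,b\in B$.

The theorem below is [RZ1; Corollary 3.2.16]; see [HLY; Theorem 8.6] for a related result at
roots of unity. We prove that normality is sufficient by subtracting leading terms. This is
a familiar method, used for instance in [GJO] for untwisted semigroup algebras. The proof of
necessity is the one in [RZ1].

For nonzero $x\in T$, let $\supp(x)\subseteq L$ be the set of exponents occurring in $x$.
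For each homomorphism $\varphi:L\to\Z$ put
\[
v(x)=\max\supp(x)\in L,\qquad v_\varphi(x)=\max\varphi(\supp(x))\in\Z,
\]
so that $\varphi(v(x))\leq v_\varphi(x)$. Since $T$ is a domain, each of these degree
functions $w$ satisfies $w(xy)=w(x)+w(y)$, and $w(x+y)\leq\max\{w(x),w(y)\}$ when
$x+y\neq0$. By the Ore condition, the formula $w(yx^{-1})=w(y)-w(x)$ extends $w$ to
$Q\setminus\{0\}$ with the same two properties.

\begin{subtheorem} --
For any normalized $2$-cocycle $\alpha$, the algebra $\k^\alpha[S]$ is a maximal order if
and only if $S$ is normal.
\end{subtheorem}

\begin{proof}
Assume $S$ is normal, and let $C,a,b$ be as in the definition of a maximal order. Take a
nonzero $q\in C$ and set $g=v(q)$. For all $m\in\N$ the element $z_m=aq^mb$ lies in
$B\setminus\{0\}$, and $v(z_m)=mg+v(ab)$. We draw two conclusions.

First, $g\in S$. Indeed, write each $v(z_m)\in S$ as an $\N$-linear combination of a fixed
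finite set of generators of $S$. By Dickson's lemma there are $m<m'$ such that every
coefficient for $m$ is at most the corresponding coefficient for $m'$. Then $(m'-m)g\in S$,
and normality applies.

Second, $\varphi(g)\leq v_\varphi(q)$ for every $\varphi$. This follows on letting $m$ tend
to infinity in
\[
m\varphi(g)+\varphi(v(ab))=\varphi(v(z_m))\leq v_\varphi(z_m)
=m\,v_\varphi(q)+v_\varphi(ab).
\]

Now write $q=yx^{-1}$ with $x,y\in B$. As $v(y)=v(X^gx)$, there is $c\in\k^*$ such that $y$
and $cX^gx$ have the same leading term. Put $q'=q-cX^g=(y-cX^gx)x^{-1}$. By the first
conclusion $q-q'\in B$, so $q'\in C$. If $q'\neq0$ then $v(q')<v(q)$, and by the second
conclusion $v_\varphi(q')\leq v_\varphi(q)$ for every $\varphi$.

Repeat this step with $q'$, and so on. The successive leading exponents $g_j$ strictly
decrease, and they all satisfy $\varphi(g_j)\leq v_\varphi(q)$. Taking for $\varphi$ the
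coordinate functions and their negatives confines the $g_j$ to a finite subset of $L$. So
the process reaches $0$ after finitely many steps, and $q\in B$. Thus $C=B$.

Conversely, assume $B$ is a maximal order. Let $g=s-t$ with $s,t\in S$, and suppose
$pg\in S$ for some $p\geq1$. The monomials with exponents in
$S+\N g=\bigcup_{0\leq j<p}(S+jg)$ span a subring $C$ of $T$ which contains $B$. For
$0\leq j<p$ we have $(p-1)t+jg=js+(p-1-j)t\in S$, so $X^{(p-1)t}C\subseteq B$. Hence $C=B$
and $g\in S$.
\end{proof}

\section*{References.}

\noindent [AZ] M. Artin, J.J. Zhang. Noncommutative projective schemes. Adv. Math. 109
(1994), 228--287.

\noindent [CM] M. Cohen, S. Montgomery. Group-graded rings, smash products, and group
actions. Trans. Amer. Math. Soc. 282 (1984), 237--258.

\noindent [D] A. Davies. Cocycle twists of algebras. PhD thesis, University of Manchester.
arXiv:1502.06101.

\noindent [GJO] I. Goffa, E. Jespers, J. Okni\'nski. Semigroup algebras of submonoids of
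polycyclic-by-finite groups and maximal orders. arXiv:0710.3674.

\noindent [Hig] D.G. Higman. Modules with a group of operators. Duke Math. J. 21 (1954),
369--376.

\noindent [HLY] S. Huang, T.T.Q. L\^e, M. Yakimov. Root of unity quantum cluster algebras
and Cayley-Hamilton algebras. arXiv:2107.11926.

\noindent [Ing] C. Ingalls. Quantum toric varieties. Preprint.

\noindent [Q] D. Quinn. Group-graded rings and duality. Trans. Amer. Math. Soc. 292 (1985),
155--167.

\noindent [RZ1] L. Rigal, P. Zadunaisky. Twisted semigroup algebras. arXiv:1406.2985.
Statement numbers refer to the arXiv text.

\noindent [RZ2] L. Rigal, P. Zadunaisky. Quantum toric degeneration of quantum flag and
Schubert varieties. arXiv:1902.07675.

\noindent [Si] S.J. Sierra. $G$-algebras, twistings, and equivalences of graded categories.
arXiv:math/0608791.

\noindent [SZ] A. Solotar, P. Zadunaisky. Change of grading, injective dimension and
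dualizing complexes. arXiv:1703.08721.

\noindent [VdB] M. Van den Bergh. Existence theorems for dualizing complexes over
non-commutative graded and filtered rings. J. Algebra 195 (1997), 662--679.

\noindent [Y] A. Yekutieli. Dualizing complexes over noncommutative graded algebras.
J. Algebra 153 (1992), 41--84.

\noindent [Z] J.J. Zhang. Twisted graded algebras and equivalences of graded categories.
Proc. London Math. Soc. (3) 72 (1996), 281--311.

\end{document}
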